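\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Effective cones of moduli spaces of sheaves]{The Effective Cone of Moduli Spaces of Sheaves on Hirzebruch Surfaces and Blowups of the Plane}
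\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study moduli spaces of stable sheaves of any rank and large discriminant on a Hirzebruch surface, or on the blowup of $\PP^2$ at any number of very general points. We consider the part of the effective cone lying over a compact set of ample directions on which $K+F$ is negative, where $F$ is a ruling. We prove that this part is locally rational polyhedral, that every rational ray in it contains a Brill-Noether divisor, and that its facets are dual to free rational curves. For Hilbert schemes of points we deduce an exact formula for it in terms of slopes of stable bundles, extending Huizenga's theorem for $\PP^2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the effective cones of moduli spaces of sheaves of large discriminant, in ample directions, on every Hirzebruch surface. It does the same in an explicit range of directions on rational surfaces of arbitrarily large Picard rank.

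The model for such a result is the plane. Huizenga \cite{Hu} proved that the nontrivial edge of the effective cone of $\PP^{2[n]}$ is given by the least nonnegative slope of a stable bundle with $\chi\geq n\cdot\mathrm{rank}$. Coskun, Huizenga and Woolf \cite{CHW} found the effective cone for all moduli spaces of plane sheaves. On K3 surfaces, the cone was computed by Bayer and Macr\`i \cite{BM}.

Less is known on other rational surfaces. Bertram and Coskun \cite{BC} studied Hilbert schemes on del Pezzo and Hirzebruch surfaces and worked out examples with few points. Ryan \cite{Ry} gave a method for finding extremal Brill-Noether divisors on $\PP^1\times\PP^1$ and carried it out for up to sixteen points. He conjectured that it always yields the whole cone, and he proposed del Pezzo and Hirzebruch surfaces as the next cases. Cavey \cite{Ca} gave upper bounds for the cones of Hilbert schemes on toric surfaces.

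The method of \cite{Hu,CHW,Ry} starts from a classification of exceptional bundles, which is not available on most of our surfaces. Wall-crossing as in \cite{ABCH,LZ} meets a different difficulty: complexes can be obstructed once the surface has a curve of positive canonical degree. We use no classification, and we control the obstructions by restricting to one curve.

We call the blowup $X$ of a Hirzebruch surface $\FF_e$ at $m\geq0$ points in distinct fibers a \emph{conic bundle}. Write $F$ for its fiber class and $K$ for its canonical class. Say that $X$ is \emph{standard} if
$$-K\sim D+jF\qquad\text{for a smooth, possibly disconnected, curve $D$ and some $j\geq1$.}$$

\begin{definition}
Let $\KK\subset\Pic(X)_\RR$ be an open convex cone. The pair $(X,\KK)$ is \emph{admissible} if $X$ is a very general member of a smooth irreducible family of conic bundles, with Picard groups identified, which has a standard member $X_0$ on which all nonzero classes in $\overline\KK$ are ample. The family may be constant.
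\end{definition}

The two main examples are checked in Sec.~\ref{sec:ex}.
\begin{itemize}
\item $X=\FF_e$ for any $e\geq0$, and $\overline\KK\setminus\{0\}$ lies in the ample cone.
\item $X$ is the blowup of $\PP^2$ at any positive number of very general points, $F$ is the pencil of lines through one of them, and $\overline\KK\setminus\{0\}$ consists of ample classes $A$ with $(K+F)\cdot A<0$.
\end{itemize}
The last inequality is Walter's condition for irreducibility of the moduli spaces \cite{Wa}. For other polarizations on these blowups, the moduli spaces can be disconnected \cite{CH3}.

Let $M(v)$ be the moduli space of $H$-slope stable sheaves with Chern character $v$, and write $\nu=c_1/r$. For $L\in\Pic(X)_\RR$ there is a unique real class $w_L$ of rank one with
$$\nu(w_L)=\nu(v)-L\qquad\text{and}\qquad\chi(w_L,v)=0.$$
Let $\Theta(L)$ be its determinant class on $M(v)$. Up to scaling, these classes form the primary half space in the sense of \cite{Ry}.

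\begin{theorem}\label{thm:main}
Let $(X,\KK)$ be admissible and let $H\in\KK$ be a polarization. Fix $r\geq1$ and $c_1$. For every $v$ with this rank and first Chern class and with sufficiently large discriminant, the set
$$\EE=\{L\in\KK:\Theta(L)\text{ is pseudoeffective on }M(v)\}$$
has the following properties.
\begin{enumerate}
\item For every rational $L\in\EE$ there is a vector bundle $W$, whose class is a multiple of $w_L$, with $\Ext^*(W,V)=0$ for the general $V\in M(v)$. A positive multiple of $\Theta(L)$ is the class of the Brill-Noether divisor $D_W=\{V:\Hom(W,V)\neq0\}$.
\item Locally in $\KK$, the set $\EE$ is a rational polyhedron. Each facet is defined by an inequality $\Theta(L)\cdot\gamma\geq0$, where $\gamma$ is a free rational curve in $M(v)$.
\end{enumerate}
\end{theorem}

The inequalities are read off from the submodules of the general $V$ over the algebra of an explicit collection of line bundles (Prop.~\ref{prop:region}). For Hilbert schemes there is an intrinsic answer. Here $\Theta(L)=L^{[n]}-\frac12B$, where $B$ is the divisor of nonreduced schemes.

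\begin{theorem}\label{thm:hilb}
Let $(X,\KK)$ be admissible. For all sufficiently large $n$ and every polarization $H\in\KK$,
\begin{multline*}
\min\{H\cdot L: L\in\Pic(X)_\RR,\ L^{[n]}-\tfrac12B\text{ is pseudoeffective on }X^{[n]}\}\\
=\min\{\mu_H(E): E\text{ is an $H$-stable bundle},\ \mu_H(E)\geq0,\ \chi(E)\geq n\,r(E)\}.
\end{multline*}
In particular, both minima exist.
\end{theorem}

As $H$ varies, this gives the supporting hyperplanes of the cone in all directions in $\KK$. On $\FF_e$, the characters of stable bundles are determined by the algorithm of \cite{CH2}. We do not treat small discriminants, directions on the boundary of the ample cone, or the secondary half space. We also make no claim about the particular algorithm in Ryan's conjecture.

Here is an outline of the proof. We resolve the bundles $W$, rather than the sheaves $V$, by line bundles. Orthogonality then becomes King semistability of $V$ as a module, so the region where an orthogonal $W$ exists is polyhedral. Along a facet, the general $V$ is an extension of two complexes $S$ and $Q$, and lines in $\PP\Ext^1(Q,S)$ are the natural dual curves. The main task is to show that these lines can be chosen inside $M(v)$. On a standard surface, restriction of semistable modules to $D$ is surjective on deformations and injective on obstructions. This reduces the necessary dimension estimate to one for complexes on $\PP^1$. Finally, both the bundles and the free curves survive deformation of the surface.

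\subsection{Organization}
Sec.~\ref{sec:pre} collects background. Sec.~\ref{sec:res} constructs the resolutions, and Sec.~\ref{sec:region} uses them to describe the region where interpolation holds. Sec.~\ref{sec:dim} contains the dimension estimates. Thm.~\ref{thm:main} is proved in Sec.~\ref{sec:faces}, and Thm.~\ref{thm:hilb} in Sec.~\ref{sec:hilb}. Sec.~\ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:pre}

We work over $\mathbb C$ and refer to \cite{HL} for standard facts on sheaves. Stability of a torsion free sheaf means slope stability. Restrictions of complexes are derived. Fix a norm $|\cdot|$ on $\Pic(X)_\RR$.

\subsection{Slopes and the discriminant}
For a class of positive rank put $\mu_H=\nu\cdot H$ and $\Delta=\frac12\nu^2-\mathrm{ch}_2/r$. With $P(\xi)=1+\frac12\xi\cdot(\xi-K)$, Riemann-Roch reads
$$\chi(u,u')=r(u)r(u')\bigl(P(\nu(u')-\nu(u))-\Delta(u)-\Delta(u')\bigr).$$
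Thus $\Delta(w_L)=P(L)-\Delta(v)$. The map $L\mapsto w_L$ is affine linear.

\subsection{Conic bundles}
Let $E_1,\dots,E_m$ be the exceptional curves of $X\to\FF_e$, and let $h$ be the pullback of the section class of square $e$. Put $N_i=\OO_{E_i}(-1)$ and $E_I=\sum_{i\in I}E_i$. A sheaf or divisor is \emph{vertical} if it is supported on fibers.

Suppose $X$ is standard. By adjunction, each component of $D$ is rational and meets $F$ positively. Every other irreducible curve $C$ has $-K\cdot C>0$. Also $(K+F)\cdot A<0$ for every ample $A$.

\subsection{Prioritary sheaves}
A torsion free sheaf $W$ is \emph{prioritary} if $\Ext^2(W,W(-F))=0$. This implies $\Ext^2(W,W)=0$. Walter \cite{Wa} proved that the stack of prioritary sheaves of a given class is smooth and irreducible. Its general member is locally free in rank at least two.

Call a torsion free sheaf \emph{balanced} if the degrees of the summands of its restriction to a general fiber differ by at most one. By Serre duality, balanced sheaves are prioritary, and so are $H$-semistable sheaves when $(K+F)\cdot H<0$. Hence our spaces $M(v)$ are smooth and irreducible. They are nonempty for $\Delta(v)\gg0$.

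\subsection{Brill-Noether divisors}
If $\chi(w,v)=0$, then $\det(Rq_*R\mathcal Hom(w,\VV))^{-1}$ defines a line bundle on $M(v)$. Here $\VV$ is a family of sheaves and $q$ is the projection to its base. Extending linearly and taking $w=w_L$ defines $\Theta(L)$. A class is \emph{pseudoeffective} if it is a limit of effective classes. Such a class is nonnegative on every free rational curve.

Suppose $[W]=kw_L$, that $\Ext^2(W,V)=0$ for all $V\in M(v)$, and that $\Ext^*(W,V)=0$ for some $V$. Then the determinant of cohomology cuts out $D_W$, and $D_W$ has class $k\Theta(L)$.

\subsection{Modules and presentations}
The line bundles
$$\OO,\ \OO(E_1),\dots,\OO(E_m),\ \OO(F),\ \OO(h),\ \OO(h+F)$$
form a full strong exceptional collection. Fullness follows from \cite{Or}, and the vanishings are checked by pushing forward to $\FF_e$. Let $T_0$ be their direct sum, and let $T$ be a twist of $T_0$ by a line bundle. Then $R\Hom(T,-)$ identifies $D^b(X)$ with the derived category of $\mathrm{End}(T)$ \cite{Bo}.

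A complex $U$ is a \emph{module} if $\Ext^i(T,U)=0$ for $i\neq0$. Every $\OO_p$ is a module. A \emph{presentation} is a complex $T''\to T'$ in degrees $-1$ and $0$ whose terms are sums of summands of $T$. Presentations are closed under extensions. If $W$ is a presentation and $U$ is a module, then $\Ext^i(W,U)=0$ for $i\neq0,1$. If $\Ext^{<0}(T,G)=0$, for instance if $G$ is a sheaf, write $G^0$ for the module corresponding to $\Hom(T,G)$. Maps from a module or a presentation to $G$ are the same as maps to $G^0$.

Being a presentation is an open condition, and each class has a well defined general presentation \cite{DF}. So if one prioritary sheaf of a given class is a presentation, the general presentation of that class is a general prioritary sheaf. We use the following theorem of Fei, which extends results of Schofield and Crawley-Boevey for quivers.

\begin{theorem}[\cite{Fe}]\label{thm:fei}
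Let $U$ be a finite dimensional module over a finite dimensional algebra, and let $w$ be a rational class in the Grothendieck group of projectives. For all sufficiently divisible $k$, the general presentation $W$ of class $kw$ satisfies
$$\hom(W,U)=k\max_{U'\subset U}\chi(w,U').$$
\end{theorem}

Following King \cite{Ki}, a module $U$ is \emph{$w$-semistable} if $\chi(w,U)=0$ and $\chi(w,U')\leq0$ for all submodules $U'$. By the theorem, this holds exactly when $\Ext^*(W,U)=0$. Below, a ``general $W$ of type $w$'' always has class $kw$ with $k$ sufficiently divisible.

\section{Resolutions of General Prioritary Sheaves}\label{sec:res}

In this section $X$ is any conic bundle. We show that general prioritary sheaves are presentations, with a locally constant choice of $T$. These resolutions are relatives of the Gaeta-type resolutions in \cite{CH1}.

\subsection{Coordinates}
Let $w$ be a real class of rank one, with $\nu(w)=xh+yF+\sum z_iE_i$. With braces denoting fractional parts, put
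$$\delta(w)=\Delta(w)-\tfrac12\sum\{z_i\}(1-\{z_i\}).$$
For integers $c\geq0$, define sets of rank one classes by
$$\Omega_c=\bigl\{\delta\geq-c\{x\}(1-\{x\})\bigr\},\qquad \Omega=\{x\notin\ZZ\text{ or }\delta>0\},\qquad\Sigma=\{x\in\ZZ,\ \delta=0\}.$$
These sets are invariant under twisting by line bundles. The set $\Omega$ is open, each $\Omega_c$ is closed, and $\bigcup_c\Omega_c=\Omega\cup\Sigma$.

After a twist, $x$ and all $z_i$ lie in $[0,1]$. Put $a=x$ and $b=1-x$. Then
\begin{equation}\label{eq:coord}
\begin{gathered}
w=w'+\sum z_i[N_i],\qquad w'=a[\OO(h)]+\alpha[\OO_F(1)]+b[\OO]+\beta[\OO_F],\\
y=\alpha+\beta,\qquad\delta(w)=a\beta-b\alpha-\tfrac e2ab.
\end{gathered}
\end{equation}

A \emph{chart at $w$} is a bundle $T=T_0\otimes\Lambda(-NF)$, where $N\geq0$ and $\Lambda$ is a line bundle whose distance from $\nu(w)$ is bounded in terms of $X$. In the next two lemmas, $N$ can be taken arbitrarily large. A set of rank one classes is \emph{adapted} to $T$ if each of its rational points has a multiple which is the class of a balanced sheaf that is a presentation.

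\subsection{Adapted sets}
Write $\langle i,k,l\rangle=[\OO(ih+kF)]-l[\OO_p]$ and take $T=T_0(-NF)$. The sheaves $\OO_F$, $\OO_F(1)$ and $N_i$ are presentations. Hence so are $\OO(kF)$ and $\OO(h+kF)$ for $k\geq-N$. If $Y$ is a set of $l$ general points, then $I_Y(h+kF)$ is an extension of $l$ sheaves $\OO_F$ by $\OO(h+(k-l)F)$. It is therefore a presentation when $k-l\geq-N$. The cokernel of a general map $\OO(-NF)\to\OO(h-NF)^2$ is a torsion free presentation of class $\langle2,-N,e\rangle$. Twisting any of these rank one sheaves by $E_I$ extends it by $\bigoplus_{i\in I}N_i$.

Taking direct sums, we find that the classes $w'+\sum z_i[N_i]$ with $z\in[0,1]^m$ form an adapted set when $w'$ is a convex combination of one of the following pairs:
\begin{itemize}
\item[(I)] $\langle0,k',0\rangle$ and $\langle1,k,l\rangle$, where $k'\geq-N$, $l\geq0$ and $k-l\geq-N$;
\item[(II)] $\langle1,k,l\rangle$ and $\langle2,-N,e\rangle$, where $l\geq0$ and $k-l\geq-N$.
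\end{itemize}
The parameters may be real. Bounding them gives adapted rational polytopes in $\Omega\cup\Sigma$.

\begin{lemma}\label{lem:cover}
A compact subset of $\Omega_c$ is covered by finitely many such polytopes, up to twist, each adapted to a chart at a point of the subset.
\end{lemma}

\begin{proof}
Cut the set into pieces and twist so that $x,y,z_i\in[0,1]$. Then $\alpha$ and $\beta$ are bounded and $a\beta-b\alpha\geq-cab$. Let $C$ be a large integer, independent of $N$. If $a\geq\frac14$, then $\beta\geq-Cb$ and
\begin{equation}\label{eq:I}
w'=b\langle0,-C,0\rangle+a\langle1,k,l\rangle,\qquad l=\frac{\beta+Cb}a,\quad k=l+\frac\alpha a.
\end{equation}
This has type (I) with bounded parameters. If $a\leq\frac14$ and $\alpha\leq-(N+e)a$, then
\begin{equation}\label{eq:II}
w'=b\langle0,k,l\rangle+a\langle1,-N,e\rangle,\qquad l=-\frac{\alpha+(N+e)a}b,\quad k=\frac{y+Na}b.
\end{equation}
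Here $0\leq l\leq C$ and $k\geq-C$, so $w'\otimes\OO(h)$ has type (II) once $N\geq2C$. In the remaining case, $0<a\leq\frac14$ and $-(N+e)<\alpha/a\leq C$. Then $w'=b\langle0,\beta/b,0\rangle+a\langle1,\alpha/a,0\rangle$ has type (I) for a larger $N$.
\end{proof}

\begin{lemma}\label{lem:open}
Every $w\in\Omega$ has an open neighborhood adapted to a chart at $w$. The summands of this chart have fiber degrees $\lceil x\rceil-1$ and $\lceil x\rceil$.
\end{lemma}

\begin{proof}
Twist so that $x\in(0,1]$ and $y,z_i\in[0,1)$, and take $T=T_0(-NF)$ with $N$ large. Among the rank one classes pulled back from $\FF_e$, a small polytopal neighborhood $\Pi'$ of $w'$ consists of classes of types (I) and (II). For $x<1$, use (I) with $l=0$. For $x=1$ we have $\delta>0$, so \eqref{eq:I} applies on one side and a twist of \eqref{eq:II} on the other. Thus $\Pi=\Pi'+\sum[0,1][N_i]$ is adapted. It remains to cross the faces $z_i=0$.

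Choose balanced bundles $W_s$ which are presentations and represent the vertices of $\Pi\cap\{x\leq1\}$ and $\Pi\cap\{x\geq1\}$. Choose a line bundle $G$ so ample that $G$ and all $G\otimes I_p$ are modules, $\Ext^1(W_s,G)=0$, and $\chi(w,G)>0$. Let $U$ be one of $G$, $\OO_F$ and $\OO_F(1)$, with $F$ a general fiber. Then $\hom(W_s,U)=\max(0,\chi(W_s,U))$. So every submodule $U'$ satisfies
\begin{equation}\label{eq:nat}
\chi(u,U')\leq\max(0,\chi(u,U))\qquad\text{for all }u\in\Pi.
\end{equation}

We claim the inequality is strict at $w$ when $U'\neq0,U$. Otherwise $\chi(-,U')=t\chi(-,U)$ on the smallest face of $\Pi$ containing $w$, for some $t\in[0,1]$. This face contains $\Pi'$. Hence the dimension vector of $U'$ is $t$ times that of $U$ at the four summands pulled back from $\FF_e$. If $\chi(w,U)>0$, then $t=1$. Otherwise $U=\OO_F$ and one of these dimensions is $1$, so $t\in\{0,1\}$. Thus $U'$ or $U/U'$ is a nonzero sum of the simple modules $N_i$. This is impossible, because $\Hom(N_i,U)=\Hom(U,N_i)=0$.

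Therefore \eqref{eq:nat} holds for all $u$ in a full neighborhood of $w$. For rational such $u$, Thm.~\ref{thm:fei} shows that the general presentation $W$ of type $u$ has $\hom(W,U)=\max(0,\chi(W,U))$. The vanishing of $\Ext^1(W,G)$ gives $\Ext^1(W,\OO_p)=0$ for all $p$, so $W$ is a vector bundle. Its degrees on $F$ are nonnegative, since it is a quotient of a sum of summands of $T$. The case $U=\OO_F(1)$ shows that they are at most $2$. The case $U=\OO_F$ shows that $0$ and $2$ do not both occur.
\end{proof}

\begin{lemma}\label{lem:strict}
Take $w$ and $T$ as in Lemma~\ref{lem:open}, and let $U$ be a module. Let $W$ run over the general presentations of all rational types near $w$. If $\Ext^1(W,U)$ always vanishes, then $\chi(w,-)>0$ on the nonzero quotients of $U$. If $\Hom(W,U)$ always vanishes, then $\chi(w,-)<0$ on the nonzero submodules of $U$.
\end{lemma}

\begin{proof}
The weak inequality holds on a neighborhood of $w$. A nonzero linear function cannot vanish at $w$ and keep one sign nearby.
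\end{proof}

\subsection{Uniform bounds}

\begin{lemma}\label{lem:gap}
Fix $c$, an ample class $A$ and a smooth rational curve $C$. There is a constant $c'$ with the following property. For every rational $w\in\Omega_c$, the general prioritary sheaf $W$ of type $w$ has its Harder-Narasimhan $A$-slopes within $c'$ of $\nu(w)\cdot A$, and its splitting degrees on $C$ within $c'$ of $\nu(w)\cdot C$. It is balanced on any prescribed smooth fiber.
\end{lemma}

\begin{proof}
Let $w_0$ have the same slope as $w$ and $\delta(w_0)=-cab$. If $0<a<1$, its coordinates satisfy $\alpha/a-\beta/b=c-e/2$. If $ab=0$, then $w_0'=\langle a,y,0\rangle$. In both cases, a multiple of $w_0$ is the class of a balanced sum of line bundles at bounded distance from $\nu(w)$. Now $w=w_0-t[\OO_p]$ with $t\geq0$. Elementary modifications at general points give a sheaf of type $w$ with the stated properties, and these properties are open.
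\end{proof}

\section{The Interpolation Region}\label{sec:region}

From here through Prop.~\ref{prop:curve}, the surface $X$ is standard. Fix $\KK$, $H$, $r$ and $c_1$. Fix ample divisors $A_1,\dots,A_q$ generating a cone whose interior contains $\overline\KK\setminus\{0\}$. The letter $c$ and the symbol $O(\cdot)$ denote constants depending only on these data. In particular they do not depend on $\Delta=\Delta(v)$ or on $L$. Fix a large constant $\rho$, and put $\KK_\rho=\{L\in\KK:H\cdot L>\rho\}$.

By irreducibility, the general $V\in M(v)$ is a deformation of an elementary modification, at general points, of a fixed balanced sum of $r$ line bundles. Hence $V$ is balanced.

It is also a module for every chart at $w_L$ with $L\in\KK_\rho$ and $N$ large. Indeed, the difference between one of the $r$ line bundles and a summand of $T$ has the form $L'+NF$ with $L'=L+O(1)$. Since $\rho$ is large, $L'$ is globally generated and $L'-K$ is ample. So $L'+NF$ has no higher cohomology, and for large $N$ it separates the modification points, which lie in distinct fibers.

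\begin{definition}
A rational class $L\in\KK_\rho$ \emph{interpolates} if $w_L\in\Omega\cup\Sigma$ and $\Ext^*(W,V)=0$ for the general $V\in M(v)$ and the general prioritary $W$ of type $w_L$. Let $\GG$ be the closure in $\KK_\rho$ of the set of such classes.
\end{definition}

\begin{lemma}\label{lem:bound}
There is a constant $c$ such that $w_L\in\Omega_c$ for all $L\in\GG$. Consequently $P(L)\geq\Delta-c$ on $\GG$, and $\GG\subset\EE$.
\end{lemma}

\begin{proof}
Let $L$ interpolate. Twist $w_L$ and $v$ together so that \eqref{eq:coord} applies. We may assume $0<a<1$, and we must bound $g=\alpha/a-\beta/b$ from above. Assume $g\geq0$, and put
$$\Lambda_1=\OO(h+\lfloor\alpha/a\rfloor F),\qquad\Lambda_2=\OO(\lceil\beta/b\rceil F+\textstyle\sum E_i),\qquad L_i=\nu(v)-c_1(\Lambda_i).$$
From \eqref{eq:coord}, both $\chi(\Lambda_1,W)$ and $\chi(W,\Lambda_2)$ are positive. The corresponding $\Ext^2$ groups vanish by Serre duality and comparison of fiber degrees. So there are nonzero maps $\Lambda_1\to W$ and $W\to\Lambda_2$.

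Since $\Hom(W,V)=0$, we get $\Hom(\Lambda_2,V)=0$. Also $\Ext^2(\Lambda_2,V)=0$ by fiber degrees. Hence $P(L_2)\leq\Delta$.

The saturation of $\Lambda_1$ in $W$ is $\Lambda_1(Z)$, with $Z$ effective and vertical. Fiber degrees give $\Ext^2(W/\Lambda_1(Z),V)=0$. Thus $\Ext^1(\Lambda_1(Z),V)=0$, and $P(L_1-Z)\geq\Delta$. Since $L_1\cdot Z\geq0$, $Z^2\leq0$ and $K\cdot Z\leq0$, it follows that $P(L_1)\geq\Delta$.

Now $L_1=L-bgF+O(1)$ and $L_2=L+agF+O(1)$. Using $P(\xi+tF)=P(\xi)+t(\xi\cdot F+1)$, we obtain
$$0\geq P(L_2)-P(L_1)\geq g|L|/c-c|L|.$$
This bounds $g$. Next, $P(L)-\Delta=\Delta(w_L)\geq\delta(w_L)\geq-c$. Finally, Lemma~\ref{lem:gap} and stability give $\Ext^2(W,V)=0$ for every $V\in M(v)$. So $D_W$ is a divisor whose class is a positive multiple of $\Theta(L)$.
\end{proof}

\begin{prop}\label{prop:region}
The set $\GG$ is locally a finite union of rational polyhedra, it has nonempty interior, and all of its rational points interpolate. Near a point where $w_L\in\Omega$, it is the polyhedron
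$$\{L:\chi(w_L,S)\leq0\text{ for all submodules $S$ of the general }V\},$$
computed in the chart of Lemma~\ref{lem:open}.
\end{prop}

\begin{proof}
By Thm.~\ref{thm:fei}, a rational class in one of our adapted sets interpolates exactly when the general $V$ is $w_L$-semistable. Submodules have finitely many possible classes, and the set of those which occur is constant for general $V$. Lemmas \ref{lem:bound}, \ref{lem:cover} and \ref{lem:open} now give everything except the nonempty interior.

Choose finitely many line bundles $\Lambda$ whose classes affinely span $F^\perp$, and put $V_\Lambda=V\otimes\Lambda^{-1}$. For $t\gg s\gg0$, the Kronecker modules
$$H^0(V_\Lambda(sH))\otimes H^0(\OO((t-s)H))\to H^0(V_\Lambda(tH))$$
are semistable, because $V_\Lambda$ is stable \cite{ACK}. Apply Thm.~\ref{thm:fei} to the Kronecker algebra. It shows that $V$ is orthogonal to the cokernel $W$ of a general map $\Lambda(-tH)^{k}\to\Lambda(-sH)^{k'}$, where $k'/k=h^0(V_\Lambda(tH))/h^0(V_\Lambda(sH))$ and $k$ is divisible.

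This ratio grows quadratically in $t$. So $W$ is a bundle with fiber degrees $-sH\cdot F$ and $-sH\cdot F+1$. Its slope is $c_1(\Lambda)-sH+\epsilon H$, where $\epsilon=k(t-s)/(k'-k)$ tends to $0$. Direct sums of these bundles, for all $\Lambda$ and two values of $\epsilon$, are balanced and orthogonal to $V$. Their slopes are dense in a polytope of full dimension.
\end{proof}

\section{The Stack of Semistable Modules}\label{sec:dim}

Fix a rational $L\in\GG$ such that $w=w_L$ lies in a small neighborhood given by Lemma~\ref{lem:open}, and use the chart of that neighborhood. By Lemma~\ref{lem:bound}, the norm $|L|$ tends to infinity with $\Delta$. The classes near $w$ lie in $\Omega_{c+1}$, so Lemma~\ref{lem:gap} applies to them with uniform constants.

Let $\NN$ be the stack of $w$-semistable modules of class $v$, which is of finite type. Let $\MM\subset\NN$ be the open substack of $H$-stable sheaves. It is irreducible of dimension $d=-\chi(v,v)$. In this section we bound the dimension of its complement.

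\subsection{Restriction to curves}

\begin{lemma}\label{lem:restrict}
Let $U$ be a $w$-semistable module of any class.
\begin{enumerate}
\item $U$ is a complex of vector bundles in degrees $-1$ and $0$.
\item If $C$ is a smooth fiber or a component of $D$, then $U|_C\cong R_1[1]\oplus R_0$. Here $R_0$ is a sheaf, and $R_1$ is a bundle whose degrees are at most $\nu(w)\cdot C+c$.
\item If $U$ is a sheaf, its torsion free quotients $Q$ satisfy $(\nu(Q)-\nu(w))\cdot A_k\geq-c$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strict}, $\chi(w,-)$ is positive on the nonzero quotients of $\OO_p$. Hence $\Hom(\OO_p,U)=0$. The negative $\Ext$ groups between the modules $U$ and $\OO_p$ vanish in both directions. So every fiber $U|_p$ has cohomology only in degrees $-1$ and $0$, which proves (1).

The restriction splits because $C$ is a smooth curve. By Grothendieck duality, a summand $\OO_C(k)$ of $R_1$ gives a nonzero map $\OO_C(k+C^2)\to U$. If $k>\nu(w)\cdot C+c$, the source is a module to which the first part of Lemma~\ref{lem:strict} applies, by Lemma~\ref{lem:gap}. This contradicts semistability and proves (2).

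For (3), let $G$ be $A_k$-semistable of slope less than $\nu(w)\cdot A_k-c$. The second part of Lemma~\ref{lem:strict} applies to $G^0$, so $\Hom(U,G)=0$.
\end{proof}

Call $L$ \emph{generic} if $x=\nu(w)\cdot F$ is not an integer and no Jordan-H\"older factor of an object of $\NN$ is a vertical sheaf. The next lemma takes the place of the vanishing of $\Ext^2$ used on $\PP^2$ in \cite{LZ}.

\begin{lemma}\label{lem:twist}
If $L$ is generic and $U\in\NN$, then $\Ext^2(U,U(-D))=0$.
\end{lemma}

\begin{proof}
By Serre duality, it is enough to show that $\Hom(U',U''(-jF))=0$ for stable factors $U'$ and $U''$ of $U$. Let $F$ be a smooth fiber.

For $k<\lfloor x\rfloor$, Lemma~\ref{lem:strict} gives $\Hom(U',\OO_F(k))=0$. For $k\geq\lfloor x\rfloor$, the sheaf $\OO_F(k)$ is a module, and the same lemma gives $\Hom(\OO_F(k),U'')=0$. So the line bundle summands of $R_0'$ have degree at least $\lfloor x\rfloor$, while those of $R_1''$ have smaller degree. Thus
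$$\Ext^{-1}(U',U''|_F)=\Hom(R_0',R_1'')=0.$$

Multiplication by the equation of $j$ distinct smooth fibers therefore embeds $\Hom(U',U''(-jF))$ in $\Hom(U',U'')$. By stability, a nonzero element of the image is an isomorphism. It restricts to zero on a fiber, so $U''$ vanishes along that fiber. By Lemma~\ref{lem:restrict}(1), $U''$ is then a vertical sheaf, contrary to genericity.
\end{proof}

\begin{definition}
An object $U\in\NN$ is \emph{tame} if it is a sheaf with the following two properties.
\begin{itemize}
\item Each component of $D$ has multiplicity at most $r^2$ in the torsion of $U$.
\item For some curve $C$, which is a fiber or a component of $D$, every torsion free quotient $Q$ of $U$ satisfies $\nu(Q)\cdot C\geq\nu(v)\cdot C-r-3$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:complex}
If $L$ is generic, then all objects of $\NN$ are tame outside a locus of dimension at most $d-2$.
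\end{prop}

\begin{proof}
Write $U|_D\cong R_1[1]\oplus R_0$. By Lemma~\ref{lem:twist}, restriction gives
$$\Ext^1(U,U)\twoheadrightarrow\Ext^1_D(U|_D,U|_D)\twoheadrightarrow\Hom_D(R_1,R_0),$$
$$\Ext^2(U,U)\hookrightarrow\Ext^2_D(U|_D,U|_D)=\Ext^1_D(R_1,R_0).$$
Stratify $\NN$ by smooth substacks over which the cohomology sheaves of $U|_D$ are flat. The tangent vectors to a stratum then map to zero in $\Hom_D(R_1,R_0)$.

By Lemma~\ref{lem:restrict}(1), $\Ext^i(U,U)=0$ for $i\geq4$. Hence $\ext^1(U,U)-\hom(U,U)\leq d+\ext^2(U,U)$. So the stratum through $U$ has dimension at most
$$d+\ext^1_D(R_1,R_0)-\hom_D(R_1,R_0)=d-\chi_D(R_1,R_0).$$
Let $C$ be a component of $D$ on which $R_1$ has rank $p$. Then $R_0$ has rank $p+r$ and degree $\deg R_1+r\nu(v)\cdot C$. By Lemma~\ref{lem:restrict}(2),
$$\chi_C(R_1,R_0)=p(p+r)+pr\,\nu(v)\cdot C-r\deg R_1\geq pr(L\cdot C-c).$$
Thus the locus where $R_1\neq0$ has dimension at most $d-2$.

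Where $R_1=0$, the object $U$ is a sheaf whose torsion contains no component of $D$. There $\NN$ is smooth of dimension $d$, and the restriction map to the stack of sheaves on $D$ is smooth. Outside codimension two, a sheaf of positive rank on $\PP^1$ has torsion of length at most one, and its splitting degrees differ by at most two. For such $U|_C$ these degrees are at least $\nu(v)\cdot C-3$, so $U$ is tame.
\end{proof}

\subsection{Unstable sheaves}

\begin{prop}\label{prop:sheaf}
For $\Delta$ large, the tame objects of $\NN\setminus\MM$ lie in a countable union of loci of dimension at most $d-2$. Here $L$ need not be generic.
\end{prop}

\begin{proof}
We use the deformation theory of filtered sheaves \cite{DLP}, \cite[App.~2.A]{HL}. Near a filtration with factors $G_1,G_2,\dots$, where $G_1$ is the subsheaf, the stack of filtered sheaves has dimension at most
\begin{equation}\label{eq:flag}
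d-\kappa+\sum_{i\leq i'}\hom(G_i,G_{i'}\otimes K),\qquad\text{where }\kappa=-\sum_{i<i'}\chi(G_i,G_{i'}).
\end{equation}

Put $A=L-K$ and $\theta=\chi(w,-)$. Let $U$ be tame, with torsion subsheaf $U_0$. By Lemma~\ref{lem:restrict}(1), $U_0$ is zero or pure of dimension one. Filter it by sheaves $Y_i$ which are stable for the slope $\chi/(H\cdot c_1)$, with nonincreasing slopes. Continue with the $A$-Harder-Narasimhan factors $V_1,\dots,V_s$ of $U/U_0$, which have invariants $r_i,\nu_i,\Delta_i$. Put $Z=c_1(U_0)$.

\emph{Step 1: The last sum in \eqref{eq:flag} is bounded.}
Terms involving some $V_i$ vanish, since $K\cdot A<0$. Choose a section of $-K$ vanishing on $D$ and on general fibers. It gives a map $Y_{i'}\otimes K\to Y_{i'}$ which is not surjective, and whose kernel is a bundle on $D$. By stability, for $i\leq i'$ every map $Y_i\to Y_{i'}\otimes K$ lands in this kernel. So it factors through the torsion free part of the sheaf $Y_i\otimes\OO_D$.

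Let $C$ be a component of $D$. If $\OO_C(k)$ is a quotient of $Y_i$ and $\OO_C(k')$ is a subsheaf of $Y_{i'}\otimes K$, then stability gives $k'-k\leq K\cdot C$. Tameness bounds the total ranks of the bundles involved, and so the sum is bounded.

\emph{Step 2: The slopes of the $V_i$ are large.}
Write
$$\xi_i=\nu_i-\nu(w)-K=t_iA+\eta_i,\qquad\eta_i\cdot A=0,$$
so that $t_1>\dots>t_s$. Tameness gives $|\xi_s|\geq|L|/c$, and Lemma~\ref{lem:restrict}(3) gives $\xi_s\cdot A_k\geq-c$ for all $k$. The $A_k$ span $\Pic(X)_\RR$, and $A$ is a combination of them with all coefficients comparable to $|L|$. Hence $t_s\geq t_0$ for a constant $t_0>0$.

Choose a general $W$ of type $w$, which is orthogonal to $U$. Let $U_i\subset U$ be the step of the filtration ending with $V_i$. For $i\geq0$ we have $\Hom(W,U_i)=0$. The bound on $t_s$ and Lemma~\ref{lem:gap} give $\Ext^2(W,U_i)=0$. Thus
\begin{equation}\label{eq:tail}
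\theta(U/U_i)\geq0\qquad(i\geq0).
\end{equation}

\emph{Step 3: A lower bound for $\kappa$.}
On $A^\perp$ put $\|\eta\|^2=-\eta^2$, and let $Z_\perp$ be the projection of $Z$ to $A^\perp$. Riemann-Roch gives
$$-\chi(U_0,U/U_0)=rA\cdot Z-r\theta(U_0)-Z^2,\qquad-\chi(Y_i,Y_{i'})=c_1(Y_i)\cdot c_1(Y_{i'}).$$
By the Hodge index theorem, $\sum c_1(Y_i)^2\leq(A\cdot Z)^2/A^2$. So the terms of $\kappa$ which involve torsion add up to at least
\begin{equation}\label{eq:tors}
rA\cdot Z-\frac{(A\cdot Z)^2}{A^2}+\tfrac12\|Z_\perp\|^2-r\theta(U_0).
\end{equation}

Put $\theta_i=\theta(V_i)/r_i$. For $i<k$, Riemann-Roch also gives
$$-\frac{\chi(V_i,V_k)}{r_ir_k}=(\xi_i-\xi_k)\cdot\xi_k+(\theta_k-\theta_i)+2\Delta_k-1.$$
Here $\Delta_k\geq0$ by Bogomolov's inequality. Summation by parts and \eqref{eq:tail} show that
$$\sum_{i<k}r_ir_k(\theta_k-\theta_i)\geq-r\theta(U/U_0)=r\theta(U_0).$$
Since $\sum r_i\xi_i=rA-Z$, we also have
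$$\sum_{i<k}r_ir_k(\eta_i-\eta_k)\cdot\eta_k\geq\tfrac12\sum r_i^2\|\eta_i\|^2-\tfrac12\|Z_\perp\|^2,\qquad r-\frac{A\cdot Z}{A^2}=\sum r_it_i\geq t_0.$$
Adding these estimates to \eqref{eq:tors} yields
\begin{equation}\label{eq:kappa}
\kappa\geq t_0\,A\cdot Z+t_0(t_1-t_s)A^2+\tfrac12\sum\|\eta_i\|^2-r^2.
\end{equation}

\emph{Step 4: Conclusion.}
If $Z\neq0$, then $\kappa\geq|L|/c-r^2$, and we are done by Step 1.

Suppose $Z=0$ and $s\geq2$. The last sum in \eqref{eq:flag} is then zero. If $\kappa\leq1$, then \eqref{eq:kappa} bounds all the classes $\nu_i-\nu(v)=\xi_i-A$. But
\begin{equation}\label{eq:disc}
\kappa=\sum_{i<k}r_ir_k\bigl(\Delta_i+\Delta_k-P(\nu_k-\nu_i)\bigr),\qquad r\Delta=\sum r_i\bigl(\Delta_i-\tfrac12(\nu_i-\nu(v))^2\bigr).
\end{equation}
So $\kappa\geq r\Delta-c$, a contradiction for large $\Delta$.

Finally, suppose $U$ is $A$-semistable but not $H$-stable. For some $A'$ on the segment from $A$ to $H$, it is an extension of two $A'$-semistable sheaves of equal slope. The last sum in \eqref{eq:flag} again vanishes. The difference $\xi=\nu_2-\nu_1$ is orthogonal to $A'$, so $\xi^2\leq-|\xi|^2/c$. Now \eqref{eq:disc} gives $\kappa\geq r\Delta+|\xi|^2/c-c|\xi|-c$, which is at least $2$ for large $\Delta$.
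\end{proof}

\section{Primary Faces of the Effective Cone}\label{sec:faces}

In this section, we construct the curves dual to the facets of $\GG$ and prove Thm.~\ref{thm:main}.

\subsection{The dual curves}

\begin{prop}\label{prop:curve}
Let $L_0\in\GG$ with $w_{L_0}\in\Omega$, and suppose $\GG$ has full dimension at $L_0$. Then each facet of $\GG$ through $L_0$ is defined by $\Theta(L)\cdot\gamma\geq0$ for a free rational curve $\gamma$ in $M(v)$.
\end{prop}

\begin{proof}
Work in the chart of Lemma~\ref{lem:open} at $w_{L_0}$. Let $L$ be a general rational point of the facet near $L_0$, put $w=w_L$, and take $L^+$ very close to $L$ on the far side of the facet. For general $V$, let $S$ be the largest submodule maximizing $\theta^+=\chi(w_{L^+},-)$, and put $Q=V/S$.

Then $\chi(w,S)=0<\theta^+(S)$. So $S$ gives the inequality of the facet, and both $S$ and $Q$ are $w$-semistable. Moreover $\theta^+\geq0$ on the quotients of $S$, and $\theta^+<0$ on the nonzero submodules of $Q$. It follows that every extension of $Q$ by $S$ lies in $\NN$ and has $S$ as its only submodule of class $[S]$.

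\emph{Step 1: Either $L$ is generic, or all these extensions are tame.}
Only finitely many classes can occur as factors of a module of class $v$. Hence if the general $L$ is not generic, the facet lies in a hyperplane $\chi(w_L,u)=0$, where $u$ is the class of a one-dimensional vertical sheaf. When $x\in\ZZ$ along the facet, we take $u=[\OO_F(x-1)]$. The Euler form is nondegenerate, so $[S]=tv+t'u$ for some $t$ and $t'$.

Restrict to a general fiber. By Lemma~\ref{lem:restrict}, $S|_F$ is a sheaf, and there is an exact sequence
$$0\to R_1\to S|_F\to V|_F\to R_0\to0,\qquad Q|_F\cong R_1[1]\oplus R_0.$$
Let $p$ be the rank of $R_1$, and put $\mu=\nu(v)\cdot F$. The image of $S|_F$ has rank $tr-p\leq r$ and degree $tr\mu-\deg R_1$. Since $V$ is balanced, this degree is at most $(tr-p)(\mu+1)$. Lemma~\ref{lem:restrict}(2) now gives $p(L\cdot F-c)\leq r$, so $p=0$.

Thus $S|_F$ is zero or a subsheaf of $V|_F$ of slope $\mu$. Its degrees are therefore at least $\mu-r$. For any extension $U$ of $Q$ by $S$, the restriction $U|_F$ is a sheaf whose line bundle quotients have degree at least $\mu-r$. Its torsion then has length at most $r^2$. Hence $U$ is tame.

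\emph{Step 2: Lines of extensions.}
Choose an irreducible stack of pairs $(S,Q)$ as above, in which the pairs coming from general $V$ are dense. Shrink it so that the numbers $\ext^i(Q,S)$ are constant. The stack $\mathcal X$ of extensions of these pairs is a vector bundle stack over it, so $\mathcal X$ is irreducible.

By the uniqueness of $S$, the map $\mathcal X\to\NN$ is injective on points and preserves automorphism groups. Its image contains a dense open subset of $\MM$, so $\dim\mathcal X=d$. By Step 1 and Props.\ \ref{prop:complex} and \ref{prop:sheaf}, the part of $\mathcal X$ outside $\MM$ has codimension at least two.

So for a general pair, the classes in $\Ext^1(Q,S)$ which do not give stable sheaves form a closed cone of codimension at least two. This cone contains $0$, and hence $\ext^1(Q,S)\geq2$. A general line in $\PP\Ext^1(Q,S)$ through the class of $V$ avoids the cone. The universal extension
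$$S\boxtimes\OO(1)\to\VV\to Q\boxtimes\OO$$
over this line defines $\gamma:\PP^1\to M(v)$, and $\Theta(L')\cdot\gamma=-\chi(w_{L'},S)$ for all $L'$. These curves pass through the general point of the smooth variety $M(v)$. Those through a very general point are free \cite[II.3]{Ko}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
First let $X$ be standard. We show that $\EE=\GG$.

The set $\{L\in\KK_\rho:w_L\in\Sigma\}$ is a locally finite union of polyhedra of codimension two. Indeed, $\delta(w_L)$ is piecewise linear on each hyperplane where $x$ is an integer, and it increases strictly in the direction $F$. Remove this set from the interior of the convex set $\EE\cap\KK_\rho$. What remains is a connected open set $\mathcal U$.

Let $\GG'$ be the closure of the interior of $\GG$. By Lemma~\ref{lem:bound} and Prop.~\ref{prop:region}, $\GG'\cap\mathcal U$ is nonempty and closed in $\mathcal U$. Let $L_0$ be one of its points. If a facet of $\GG$ passed through $L_0$, Prop.~\ref{prop:curve} would give classes arbitrarily near $L_0$ which are negative on a free curve. This is impossible, since $L_0$ is interior to $\EE$. So $\GG'\cap\mathcal U$ is also open, and $\mathcal U\subset\GG$. Taking closures gives $\EE\cap\KK_\rho=\GG$.

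For large $\Delta$, Lemma~\ref{lem:bound} shows that $H\cdot L>\rho+1$ on $\GG$. Since $\EE$ is convex, it has no points outside $\KK_\rho$. Thus $\EE=\GG$. Both assertions now follow from Props.\ \ref{prop:region} and \ref{prop:curve}, because a general point of any facet has $w_L\in\Omega$.

Now let $X$ be a very general deformation of a standard surface $X_0$, and let $\GG$ be the region for $X_0$. Prioritary sheaves are unobstructed, so the relative moduli spaces are smooth over the base. For each rational $L\in\GG$, an orthogonal pair $(W,V)$ deforms to the nearby surfaces, and the slope bounds on $W$ persist. The free curve of each facet deforms as well. Only countably many choices are involved, so all of them deform to $X$.

On $X$, the space $M(v)$ is irreducible, and the divisors $D_W$ give $\GG\subset\EE$. A class in $\KK\setminus\GG$ violates the inequality of some facet, as one sees by joining it to an interior point of $\GG$. So the free curves give $\EE\subset\GG$. \qed

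\section{Hilbert Schemes of Points}\label{sec:hilb}

In this section $(X,\KK)$ is admissible, $H\in\KK$, and $v=[I_Z]$ with $Z$ of length $n$. Put
$$\varphi(J)=\chi(v,J)=\chi(J)-n\,r(J).$$
We exchange the roles of the two sheaves in order to pass from a stable bundle to an effective class.

\subsection{From stable bundles to orthogonal sheaves}

\begin{lemma}\label{lem:J}
Suppose there is an $H$-semistable sheaf of slope $\mu_0\geq0$ with $\varphi\geq0$. Then there is a nonzero torsion free sheaf $J$, with all Harder-Narasimhan slopes in $[0,\mu_0]$, such that $H^*(J\otimes V)=0$ for the general prioritary bundle $V$ of type $v$.
\end{lemma}

\begin{proof}
Consider the nonzero torsion free sheaves with $\varphi\geq0$ and with Harder-Narasimhan slopes in $[0,\mu_0]$. Choose $J$ among them with $(H\cdot c_1(J),r(J))$ lexicographically minimal. After elementary modifications at points, we may assume $\varphi(J)=0$.

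We have $v\in\Omega$, and we use the chart at $v$ from Lemma~\ref{lem:open}. The general presentation $W$ of type $v$ is a deformation of $I_Z^{\oplus k}$. So it is a semistable bundle which is trivial on a general fiber, and $W^\vee$ is prioritary of the same class. Stability gives $\Ext^2(W,J)=0$. It therefore suffices to prove $\Hom(W,J)=0$.

Suppose this fails. Let $I\subset J^0$ be the smallest submodule maximizing $\varphi$, and let $R$ be the cone of $I\to J$. By Thm.~\ref{thm:fei}, $\varphi(I)>0$. The function $\varphi$ is positive on the nonzero quotients of $I$. We have $\Ext^{<0}(T,R)=0$, and $\varphi\leq0$ on the submodules of $R^0=J^0/I$.

Thm.~\ref{thm:fei} gives $\Hom(W,R)=0$. Lemma~\ref{lem:strict} gives $\Ext^{\leq0}(\OO_p,R)=0$ for all $p$, and $\Hom(\OO_F(k),R)=0$ for $k\geq0$. As in Lemma~\ref{lem:restrict}, it follows that $R$ has no cohomology below degree $-1$, and that $G=\mathcal H^{-1}(R)$ is a bundle with negative degrees on a general fiber. The module $I$ has no cohomology sheaves in positive degree. Hence $I$ is a torsion free sheaf in an exact sequence
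$$0\to G\to I\to J\to\mathcal H^0(R)\to0.$$

We claim that all Harder-Narasimhan slopes of $G$ are negative. The group $\Ext^1(W,G)$ injects into $\Hom(W,R)=0$. By Serre duality, $H^1(W\otimes G^\vee\otimes K)=0$. Let $G'$ be the quotient of $G^\vee\otimes K$ made up of its Harder-Narasimhan factors of negative slope. The kernel has nonnegative slopes, so its tensor product with $W$ has no $H^2$. Therefore $H^1(W\otimes G')=0$. Slopes show that $H^0$ vanishes for both $G'$ and $W\otimes G'$. The fiber degrees of $G'$ are at least $-1$, so $H^2$ vanishes for both as well. Thus $n\,r(G')=\chi(G')\leq0$. So $G'=0$, and the slopes of $G$ are at most $K\cdot H<0$.

It follows that the slopes of $I$ are at most $\mu_0$. They are also nonnegative. Indeed, if $Y$ is semistable of negative slope, then $\Hom(W,Y)=0$. So $\varphi\leq0$ on the submodules of $Y^0$, and $\Hom(I,Y)=0$.

Thus $I$ is one of the sheaves over which we minimized. The quotient $\mathcal H^0(R)$ of $J$ has nonnegative degree. Minimality forces $G=0$ and forces $\mathcal H^0(R)$ to have finite length. Then $\varphi(I)\leq\varphi(J)=0$, a contradiction.
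\end{proof}

\begin{lemma}\label{lem:free}
For $J$ as above, $\Theta(\nu(J))\cdot\gamma\geq0$ for every free rational curve $\gamma$ in $X^{[n]}$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the family of ideal sheaves on $X\times\PP^1$ given by $\gamma$, and put $\VV=\mathcal I^{\oplus k}$ with $k$ divisible. The relative $\mathcal Ext^1(\VV,\VV)$ over $\PP^1$ is a sum of copies of $\gamma^*T_{X^{[n]}}$, and the relative $\mathcal Ext^2$ vanishes. Since $\gamma$ is free,
$$\Ext^2(\VV,\VV)=\Ext^2(\VV,\VV\otimes q^*\OO(-1))=0.$$
So every deformation of one fiber of $\VV$ extends to a deformation of $\VV$. We obtain a family $\VV'$ of semistable sheaves over $\PP^1$, one of which is a general prioritary bundle.

For every fiber $V$, the derived tensor product $J\otimes V$ is a sheaf, since both factors are torsion free on a smooth surface. Its $H^2$ vanishes by slopes. Hence $Rq_*(J\otimes\VV')$ is a complex of bundles in degrees $0$ and $1$, and it is generically exact by Lemma~\ref{lem:J}. The determinant of its differential is a nonzero section of a line bundle of degree $k\,r(J)\,\Theta(\nu(J))\cdot\gamma$.
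\end{proof}

\subsection{Proof of Theorem \ref{thm:hilb}}
Scale $H$ so that $H^2=1$. Choose an open convex cone $\KK'$ containing $\overline\KK\setminus\{0\}$, and apply Thm.~\ref{thm:main} to an admissible cone containing $\overline{\KK'}\setminus\{0\}$.

There is a line bundle $L_1=\sqrt{2n}\,H+O(1)$ with $h^0(L_1)\geq n$. Evaluating $n$ independent sections on $Z$ shows that $\Theta(L_1)$ is effective. Let $L_0$ minimize $H\cdot L$ on $\EE\cap\overline{\KK'}$. Then $H\cdot L_0\leq\sqrt{2n}+c$, while $P(L_0)\geq n-c$ by Lemma~\ref{lem:bound}. By the Hodge index theorem, the component of $L_0$ orthogonal to $H$ is $O(n^{1/4})$. So $L_0\in\KK'$ for large $n$, uniformly in $H$.

By convexity, $L_0$ minimizes $H\cdot L$ over all pseudoeffective $\Theta(L)$. By Thm.~\ref{thm:main}(2) we can take $L_0$ rational. Linear programming duality then gives
$$H\cdot(L-L_0)=\sum a_i\,\Theta(L)\cdot\gamma_i\qquad\text{for all }L,$$
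where $a_i\geq0$ and the $\gamma_i$ are free curves. If $E$ is a stable bundle as in the theorem, Lemmas \ref{lem:J} and \ref{lem:free} give
$$\mu_H(E)\geq H\cdot\nu(J)\geq H\cdot L_0.$$

Conversely, Thm.~\ref{thm:main}(1) provides a bundle $W^\vee$ of slope $L_0$ with $H^*(W^\vee\otimes I_Z)=0$ for general $Z$. Its Harder-Narasimhan slopes are positive by Lemma~\ref{lem:gap}. Let $E$ be a stable quotient of minimal slope, with kernel $E'$. Then $H^0(E'\otimes I_Z)=H^2(E'\otimes I_Z)=0$. So $\varphi(E')\leq0$ and $\varphi(E)\geq0$. The stable bundle $E^{\vee\vee}$ has $\varphi\geq0$ and slope in $[0,H\cdot L_0]$, so it attains the minimum. \qed

\section{Examples}\label{sec:ex}

\subsection{Hirzebruch surfaces}
On $\FF_e$, let $D$ be the union of two disjoint sections of squares $-e$ and $e$. Then $-K\sim D+2F$, so $\FF_e$ is standard. The same holds after blowing up any number of points of $D$ in distinct fibers. On all of these surfaces, our theorems apply over every compact set of ample directions.

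\subsection{Very general blowups of the plane}
Let $X$ be the blowup of $\PP^2$ at very general points $p_0,\dots,p_m$. Let $\ell$ be the class of a line, and put $F=\ell-E_0$. Specialize $p_1,\dots,p_m$ to general points of a smooth conic which misses $p_0$. On the resulting surface $X_0$, the strict transform $D$ of the conic satisfies $-K\sim D+F$. So $X_0$ is standard.

Let $A=d\ell-\sum_{i=0}^m m_iE_i$ be ample on $X$ with $(K+F)\cdot A<0$. This inequality says that
$$2d>m_1+\dots+m_m.$$
We check that $A$ is ample on $X_0$. We have $A^2>0$ and $A\cdot D>0$. Any other irreducible curve $C$ on $X_0$ has $\chi(\OO(C))=p_a(C)-K\cdot C>0$ and $(K-C)\cdot F<0$. So its class is effective on $X$, and $A\cdot C>0$. The Nakai-Moishezon criterion now applies.

This proves the admissibility claimed in the introduction, for every $m$. No conjecture on linear systems with general base points is needed.

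\subsection{Conic bundles with points in arbitrary position}
Let $X$ be any conic bundle. Scaling the fibers of $\FF_e$ moves all the blown up points into the union of two disjoint sections. This gives a family over $\mathbb A^1$ whose central fiber $X_0$ is standard and whose other fibers are isomorphic to $X$. So the theorems hold on $X$ over the ample cone of $X_0$. That cone contains $A+tF$ for every ample $A$ on $X$ and all large $t$.

\begin{thebibliography}{ABCH}
\bibitem[ACK]{ACK} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).
\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun and J. Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability}, Adv. Math. 235 (2013).
\bibitem[BM]{BM} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).
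\bibitem[BC]{BC} A. Bertram and I. Coskun, \emph{The birational geometry of the Hilbert scheme of points on surfaces}, in Birational Geometry, Rational Curves, and Arithmetic, Springer, 2013.
\bibitem[Bo]{Bo} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990).
\bibitem[Ca]{Ca} I. Cavey, \emph{Effective divisors and Newton-Okounkov bodies of Hilbert schemes of points on toric surfaces}, J. Algebra 632 (2023).
\bibitem[CH1]{CH1} I. Coskun and J. Huizenga, \emph{Brill-Noether theorems and globally generated vector bundles on Hirzebruch surfaces}, Nagoya Math. J. 238 (2020).
\bibitem[CH2]{CH2} I. Coskun and J. Huizenga, \emph{Existence of semistable sheaves on Hirzebruch surfaces}, arXiv:1907.06739.
\bibitem[CH3]{CH3} I. Coskun and J. Huizenga, \emph{Interpolation and moduli spaces of vector bundles on very general blowups of the projective plane}, arXiv:2306.06175.
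\bibitem[CHW]{CHW} I. Coskun, J. Huizenga and M. Woolf, \emph{The effective cone of the moduli space of sheaves on the plane}, J. Eur. Math. Soc. 19 (2017).
\bibitem[DF]{DF} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015).
\bibitem[DLP]{DLP} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem[Fe]{Fe} J. Fei, \emph{Tropical $F$-polynomials and general presentations}, J. London Math. Soc. 107 (2023), arXiv:1911.10513.
\bibitem[Hu]{Hu} J. Huizenga, \emph{Effective divisors on the Hilbert scheme of points in the plane and interpolation for stable bundles}, J. Algebraic Geom. 25 (2016).
\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[Ki]{Ki} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
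\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.
\bibitem[LZ]{LZ} C. Li and X. Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, Geom. Topol. 23 (2019).
\bibitem[Or]{Or} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993).
\bibitem[Ry]{Ry} T. Ryan, \emph{The effective cone of moduli spaces of sheaves on a smooth quadric surface}, arXiv:1607.07114.
\bibitem[Wa]{Wa} C. Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, in Algebraic Geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998, arXiv:alg-geom/9311005.
\end{thebibliography}
\end{document}
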